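\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wi}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Geometric quantization for proper moment maps]
{Geometric quantization for proper moment maps: a continuity argument}
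\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Zhang that quantization
commutes with reduction for every proper moment map. The underlying
product formula is obtained by rescaling the symplectic form of the compact
factor: the invariant part of the transversal index is a locally constant
function of the scale.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Ma and Zhang \cite{MZ14} proved that quantization commutes with reduction on
a noncompact Hamiltonian manifold whose moment map is proper, and thereby
settled a conjecture of Vergne \cite{Ve07}. In this paper we give a short
proof of their theorem in its full generality.

Let $G$ be a compact connected Lie group, and identify its Lie algebra $\kg$
with $\kg^*$ by an invariant scalar product. Suppose that $G$ acts on a
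symplectic manifold $(M,\omega)$ and on a Hermitian line bundle $L\to M$,
preserving a Hermitian connection $\nabla^L$ with
$\frac{\ii}{2\pi}(\nabla^L)^2=\omega$. Fix an invariant almost complex
structure $J^M$ compatible with $\omega$, so that $\omega(\cdot,J^M\cdot)$ is
a Riemannian metric. An element $K\in\kg$ gives a vector field $K^M$ and a
Lie derivative $L_K$ on sections of $L$. Kostant's formula
\begin{align}\label{0.1}
\nabla^L_{K^M}-L_K=2\pi\ii\,\langle\mu,K\rangle
\end{align}
determines the moment map $\mu:M\to\kg$, which is equivariant and satisfies
\begin{align}\label{0.2}
d\langle\mu,K\rangle=i_{K^M}\omega .
\end{align}

\medskip
\noindent{\bf Assumption.} Throughout the paper, $\mu$ is proper.
\medskip

Let $\Lambda^*_+\subset\kg$ be the set of dominant weights for some choice of
maximal torus and Weyl chamber. We normalize weights so that $\gamma$
corresponds to the character
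$e^K\mapsto e^{2\pi\ii\langle\gamma,K\rangle}$. Write $V^G_\gamma$ for the
irreducible representation of highest weight $\gamma$, and $R[G]$ for the
group of formal sums $\chi=\sum_\gamma\chi_\gamma V^G_\gamma$ with
$\chi_\gamma\in\Z$. It is a module over the representation ring $R(G)$. We
call $\chi_0$ the invariant part of $\chi$.

Two integers are attached to $\gamma\in\Lambda^*_+$. The first comes from
reduction. Let $\ov{\mO}_\gamma$ be the coadjoint orbit $G\cdot\gamma$ with
the opposite of its usual symplectic form and complex structure, and let
$F^\gamma$ be its prequantum line bundle, with moment map $y\mapsto -y$. The
reduction of $M\times\ov{\mO}_\gamma$ at $0$ is the compact space
$M_\gamma=\mu^{-1}(G\cdot\gamma)/G$. For a regular value $\gamma$ of $\mu$,
this is a symplectic orbifold, $L\otimes F^\gamma$ descends to a prequantum
line bundle $L_\gamma$ on it, and $Q(L_\gamma)\in\Z$ denotes the index of the
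corresponding Spin$^c$ Dirac operator. For a singular value, $Q(L_\gamma)$ is
the Riemann--Roch number of the same reduced space in the sense of
Meinrenken--Sjamaar, obtained by moving to a nearby generic level
(\cite{MS99}, \cite[\S 7.4]{Par01}). It is $0$ when $M_\gamma$ is empty. In
all cases,
\begin{align}\label{0.3}
Q(L_\gamma)=Q\big((L\otimes F^\gamma)_0\big).
\end{align}

The second integer comes from $M$ itself. For a regular value $a>0$ of
$|\mu|^2$, the set $M_a=\{|\mu|^2\leqslant a\}$ is a compact manifold with
boundary. By \eqref{0.2}, the vector field $\mu^M(x)=(\mu(x))^M(x)$ satisfies
\begin{align}\label{0.4}
d|\mu|^2=2\,i_{\mu^M}\omega ,
\end{align}
so it has no zero on $\partial M_a$. Shifting the symbol of the Spin$^c$
Dirac operator by $\mu^M$ therefore gives a transversally elliptic symbol
$\sigma^{M_a}_{L,\mu}$, with an index $\Ind(\sigma^{M_a}_{L,\mu})\in R[G]$
(see Section \ref{s1.1}). The second integer is the multiplicity of
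$V^G_\gamma$ in this index.

\begin{thm}[Ma--Zhang]\label{t0.1}
Let $\gamma\in\Lambda^*_+$. For every regular value $a>|\gamma|^2$ of
$|\mu|^2$,
\begin{align}\label{0.5}
\Ind\big(\sigma^{M_a}_{L,\mu}\big)_\gamma=Q(L_\gamma).
\end{align}
\end{thm}

In particular, the left-hand side is independent of the regular value
$a>|\gamma|^2$, and for $\gamma=0$ it is independent of the regular value
$a>0$. This is \cite[Theorem 0.1]{MZ14}. If $Q(L)_\gamma$ denotes the common
value, then \eqref{0.5} reads $Q(L)_\gamma=Q(L_\gamma)$, which is
\cite[Theorem 0.2]{MZ14}. We put $Q(L)=\sum_\gamma Q(L)_\gamma V^G_\gamma$.

\begin{rem}\label{t0.2}
For compact $M$, the identity $Q(L)_\gamma=Q(L_\gamma)$ was conjectured by
Guillemin and Sternberg \cite{GS82} and established by Meinrenken \cite{Me98}
and Meinrenken--Sjamaar \cite{MS99}. Other proofs are due to Tian--Zhang
\cite{TZ98} and Paradan \cite{Par01}. Vergne's conjecture is the case where
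the zero set of $\mu^M$ is compact.

The proof in \cite{MZ14} converts the transversal index into an
Atiyah--Patodi--Singer index and estimates a specially constructed
deformation of the Dirac operator. Paradan \cite{Par11} gave a second proof,
by nonabelian symplectic cutting, and the threshold $|\gamma|^2$ is due to
him. Song \cite{So12} approached the theorem through bordism, and Fujita
\cite{Fu20} gave another argument for tori. Hochs and Song \cite{HS17a}
proved a Spin$^c$ analogue, and from it they extracted the shortest earlier
proof that we know \cite{HS17b}. The latter is written for the case where the
zero set of $\mu^M$ is compact; its final remark indicates how to remove this
hypothesis.
\end{rem}

As in \cite{MZ14}, we deduce Theorem \ref{t0.1} from a product formula. Let
$(N,\omega^N,J^N,F)$ be data of the same kind as $(M,\omega,J^M,L)$, with $N$
compact. Denote the moment map by $\eta:N\to\kg$, and the equivariant index
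of the Spin$^c$ Dirac operator twisted by $F$ by $Q(F)\in R(G)$. The bundle
$L\otimes F$ prequantizes $M\times N$, with proper moment map
$\theta(x,y)=\mu(x)+\eta(y)$.

\begin{thm}\label{t0.3}
For every regular value $a>\max_N|\eta|^2$ of $|\mu|^2$,
\begin{align}\label{0.6}
\Big(\Ind\big(\sigma^{M_a}_{L,\mu}\big)\otimes Q(F)\Big)_0
=Q\big((L\otimes F)_0\big).
\end{align}
\end{thm}

This also gives \cite[Theorem 0.4 and Corollary 0.5]{MZ14}, in the following
form.

\begin{cor}\label{t0.4}
We have $\big(Q(L)\otimes Q(F)\big)_0=Q\big((L\otimes F)_0\big)$. Moreover,
$Q(L\otimes F)=Q(L)\otimes Q(F)$ in $R[G]$.
\end{cor}

Here is the idea of the proof. Both sides of \eqref{0.6} are invariant parts
of transversal indices on $M\times N$, the left one defined by $\mu$ and the
right one by $\theta$. These two maps are joined by the segment
\begin{align}\label{0.7}
\theta_t=\mu+t\eta,\qquad 0\leqslant t\leqslant 1 .
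\end{align}
The difficulty is that, as $t$ varies, zeros of the vector field generated by
$\theta_t$ may cross the boundary of whichever compact domain one has chosen.
Paradan \cite{Par03} used this segment in situations where the crossing can
be excluded. Hochs and Song \cite{HS17a,HS17b} exclude it by changing the
connection on $L$, so that $\mu$ becomes proper on a relatively compact open
set, and then analysing stabilizers and weights. The modified map is no
longer a moment map for $\omega$, and \cite{HS17b} concludes with Paradan's
vanishing theorem for abstract moment maps.

We keep the segment \eqref{0.7} and let the domain depend on $t$. For $t>0$,
the map $\theta_t$ is a proper moment map for the \emph{symplectic} form
$\omega+t\omega^N$, and
\begin{align}\label{0.8}
\langle\theta_t,\theta\rangle
=|\mu|^2+(1+t)\langle\mu,\eta\rangle+t|\eta|^2
\geqslant\big(|\mu|-|\eta|\big)\big(|\mu|-t|\eta|\big).
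\end{align}
The right-hand side is positive outside the compact set
$\{|\mu|\leqslant|\eta|\}$. This positivity is what the Tian--Zhang estimate
needs in order to show that zeros outside that set do not contribute to the
invariant part of the index. For each $t>0$, Sard's theorem provides large
domains with no zero on the boundary, and they all give the same integer
$q(t)$. A domain that works for one value of $t$ works for nearby values.
Hence $q$ is locally constant, and so constant, on $(0,1]$. Finally,
$M_a\times N$ works for $t=0$, hence for small $t>0$, and \eqref{0.6}
follows.

This continuity argument is the new point of the paper. It requires no
boundary value problem, no symplectic cutting, no description of the zero
sets, and no estimate uniform in $t$. Only invariant sections are estimated,
and the stabilization of the other multiplicities comes out as a consequence.

There are three sections. Section \ref{s1} states the index-theoretic results
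that we quote: the formal properties of Atiyah's index, Braverman's index
theorem, and the local computation at the zero level of a moment map. All
three predate Vergne's conjecture, and all three are also quoted in
\cite{MZ14} and \cite{HS17b}. Section \ref{s2} contains a complete proof of
the vanishing theorem that we need. The continuity argument is carried out in
Section \ref{s3}.

\subsection{Notation}

Let $V_1,\dots,V_{\dim G}$ be orthonormal in $\kg$. On a $G$-manifold $X$ we
put $K^X(x)=\frac{d}{du}e^{uK}x|_{u=0}$, and for a section $s$ of an
equivariant bundle we put $(L_Ks)(x)=\frac{d}{du}e^{-uK}s(e^{uK}x)|_{u=0}$. A
smooth map $\Psi=\sum_k\Psi_kV_k:X\to\kg$ generates the vector field
$\Psi^X=\sum_k\Psi_kV_k^X$.

A \emph{domain} in $X$ is a compact invariant submanifold $W$ of full
dimension, with smooth and possibly empty boundary. Its interior is
$W^\circ$. Objects on $M$ or $N$ keep their names when pulled back to
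$M\times N$.

\section{Transversal index and $L^2$-index}\label{s1}

This section collects the background. Section \ref{s1.1} lists the formal
properties of the transversal index, Section \ref{s1.2} gives its analytic
description, and Section \ref{s1.3} recalls its relation to reduction at $0$.

\subsection{Transversal index}\label{s1.1}

Let $X$ be a $G$-manifold with an invariant almost complex structure $J$ and
a Riemannian metric $g$ invariant under $G$ and $J$. We use $g$ to identify
$T^*X$ with $TX$. Let $S=\Lambda(T^{*(0,1)}X)$, graded by parity. A real
tangent vector $v=w+\ov w$, with $w\in T^{(1,0)}X$, acts on $S$ by
\begin{align}\label{1.1}
c(v)=\sqrt2\,\big(w^*\wedge-\,i_{\ov w}\big),\qquad w^*=g(w,\cdot),
\end{align}
where $g$ is extended bilinearly. The operator $c(v)$ is skew-adjoint, and
$c(v)^2=-|v|^2$. Let $E$ be an equivariant Hermitian line bundle with an
invariant Hermitian connection $\nabla^E$.

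Consider an equivariant smooth map $\Psi:X\to\kg$ and a domain $W$ such that
$\Psi^X$ has no zero on $\partial W$. Then $Z=\{x\in W:\Psi^X(x)=0\}$ is a
compact subset of $W^\circ$. For $(x,v)\in T^*W^\circ$, put
\begin{align}\label{1.2}
\sigma^W_{E,\Psi}(x,v)=\ii\,c\big(v+\Psi^X(x)\big):
(S_+\otimes E)_x\longrightarrow(S_-\otimes E)_x .
\end{align}
If $v$ is orthogonal to the orbit $G\cdot x$, this map is invertible unless
$v=0$ and $x\in Z$. Thus $\sigma^W_{E,\Psi}$ is transversally elliptic, and
it has an index $\Ind(\sigma^W_{E,\Psi})\in R[G]$. We use the following
properties of this index (\cite[Theorems 2.6, 3.5, 3.7]{A74}; see also
\cite[\S 3 and Proposition 4.1]{Par01}).

\smallskip
\noindent\emph{Excision and additivity.} The index depends only on the data
near $Z$. If $W'$ is a domain with $W\subset W'^\circ$, and $\Psi^X$ has no
zero on $\partial W'$, then
\begin{align}\label{1.3}
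\Ind\big(\sigma^{W'}_{E,\Psi}\big)=\Ind\big(\sigma^{W}_{E,\Psi}\big)
+\Ind\big(\sigma^{W'\setminus W^\circ}_{E,\Psi}\big).
\end{align}

\noindent\emph{Homotopy invariance.} The index is constant along a continuous
path of equivariant symbols whose restrictions to the covectors orthogonal to
the orbits are invertible outside a fixed compact set. In particular,
$\Ind(\sigma^W_{E,\Psi})$ does not depend on $g$, and it is unchanged by a
deformation of $\Psi$ during which $\Psi^X$ has no zero on $\partial W$.

\smallskip
\noindent\emph{Multiplicativity.} For the diagonal action, the index of the
exterior product of a transversally elliptic symbol with an equivariant
elliptic symbol on a closed manifold is the tensor product of the two
indices.

\smallskip
The last property is used in the following standard form
(cf.\ \cite[\S 4.1]{MZ14}).

\begin{lemma}\label{t1.1}
With the notation of the Introduction, for every regular value $a>0$ of
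$|\mu|^2$,
\begin{align}\label{1.4}
\Ind\big(\sigma^{M_a\times N}_{L\otimes F,\mu}\big)
=\Ind\big(\sigma^{M_a}_{L,\mu}\big)\otimes Q(F).
\end{align}
\end{lemma}

\begin{proof}
Split $\mu^{M\times N}=\mu^M+\mu^N$ along $TM\oplus TN$, and consider the
symbols $\ii\,c(v+\mu^M+u\mu^N)$ for $0\leqslant u\leqslant1$. Suppose that
$v$ is orthogonal to the orbit and $v+\mu^M+u\mu^N=0$. Taking the scalar
product with $\mu^M+\mu^N$ gives $|\mu^M|^2+u|\mu^N|^2=0$, whence $\mu^M=0$
and $v=0$. So homotopy invariance applies. At $u=1$ the symbol is
$\sigma^{M_a\times N}_{L\otimes F,\mu}$. At $u=0$ it is the exterior product
of $\sigma^{M_a}_{L,\mu}$ with the symbol of the Dirac operator of $(N,F)$.
\end{proof}

\subsection{The $L^2$-index}\label{s1.2}

We attach a cylinder to $W$ without changing anything near $Z$. Choose a
geodesic collar $\partial W\times(-\ell,0]\subset W$ disjoint from $Z$, with
second coordinate $r$, and identify the fibres of $E$ in the $r$-direction by
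parallel transport. On the collar, $J$, $g$, $\nabla^E$ and $\Psi$ become
families of objects over $\partial W$ parametrized by $r$. Replace the
parameter $r$ by $\varphi(r)$, where $\varphi:(-\ell,\infty)\to(-\ell,0]$ is
smooth, equals $r$ near $-\ell$, and vanishes for $r\geqslant0$. We obtain
data, denoted by the same letters, on the complete manifold
$$\wi W=W\cup\big(\partial W\times[0,\infty)\big).$$
They are independent of $r$ for $r\geqslant 0$, and the zero set of
$\Psi^{\wi W}$ is still $Z$.

Let $\nabla$ be the invariant Hermitian Clifford connection on $S\otimes E$
determined by $g$, $J$ and $\nabla^E$ \cite[Appendix D]{LM89}. The Spin$^c$
Dirac operator on $\wi W$ is $D=\sum_jc(e_j)\nabla_{e_j}$, where $\{e_j\}$ is
a local orthonormal frame. Choose an invariant smooth function
$f\geqslant1$ on $\wi W$, equal to $1$ on $W$ and to $e^r$ for
$r\geqslant 1$. For $T>0$, set
\begin{align}\label{1.5}
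\xi=f\,\Psi^{\wi W},\qquad D_T=D+\ii\,T\,c(\xi).
\end{align}
Write $D_{T,\pm}$ for the restriction of $D_T$ to sections of
$S_\pm\otimes E$. Since the data are independent of $r$ on the cylinder, $Tf$
is an admissible function in the sense of \cite[Definition 2.6]{Br02}. The
next statement is therefore a special case of
\cite[Theorems 2.9 and 5.5]{Br02}; see also \cite{MZ12}. It involves no
symplectic geometry.

\begin{thm}[Braverman]\label{t1.2}
For every $T>0$, each irreducible representation of $G$ has finite
multiplicity in the $L^2$-kernel of $D_T$, and
\begin{align}\label{1.6}
\Ind\big(\sigma^W_{E,\Psi}\big)=\Ker_{L^2}D_{T,+}-\Ker_{L^2}D_{T,-}
\quad\text{in }R[G].
\end{align}
\end{thm}

\subsection{The zero level of a moment map}\label{s1.3}

Reduced spaces enter only through the following result from the compact
theory, which concerns an arbitrarily small neighbourhood of the zero level.
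See \cite[\S 7.4, Proposition 7.10]{Par01}, and also
\cite[Theorem 4.3]{TZ99} and \cite{PV19}.

\begin{thm}\label{t1.3}
Let $E$ be an equivariant prequantum line bundle on a symplectic
$G$-manifold $X$, with proper moment map $\theta$, and let $J$ be compatible
with the symplectic form. Put $X_b=\{|\theta|^2\leqslant b\}$. For all
sufficiently small regular values $b>0$ of $|\theta|^2$,
\begin{align}\label{1.7}
\Ind\big(\sigma^{X_b}_{E,\theta}\big)_0=Q(E_0),
\end{align}
whether or not $0$ is a regular value of $\theta$.
\end{thm}

\section{A vanishing result for the transversal index}\label{s2}

Here we prove the vanishing theorem used in Section \ref{s3}. It is stated in
Section \ref{s2.1} and reduced to a pointwise inequality in Section
\ref{s2.2}. That inequality is checked in Section \ref{s2.3}.

\subsection{A vanishing theorem for the invariant part}\label{s2.1}

Let $G$ act on a symplectic manifold $(X,\Omega)$ of dimension $n$,
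preserving $\Omega$ and a compatible almost complex structure $J$. Let
$\Phi:X\to\kg$ be an equivariant map with
$d\langle\Phi,K\rangle=i_{K^X}\Omega$ for all $K\in\kg$. Let $(E,\nabla^E)$
be as in Section \ref{s1.1}, and define $\theta:X\to\kg$ by
\begin{align}\label{2.1}
\nabla^E_{K^X}-L_K=2\pi\ii\,\langle\theta,K\rangle .
\end{align}
We do \emph{not} assume that $E$ prequantizes $\Omega$, so $\theta$ and
$\Phi$ may differ.

\begin{thm}\label{t2.1}
Let $W\subset X$ be a domain such that $\Phi^X$ has no zero on $\partial W$.
If $\langle\Phi,\theta\rangle>0$ on $Z=\{x\in W:\Phi^X(x)=0\}$, then
\begin{align}\label{2.2}
\Ind\big(\sigma^W_{E,\Phi}\big)_0=0 .
\end{align}
\end{thm}

\begin{rem}\label{t2.2}
Vanishing under such a positivity condition goes back to Tian--Zhang
\cite{TZ98,TZ99} and, in $K$-theory, to Paradan \cite{Par01}; see also
\cite{PV19}. Our proof follows the method of \cite{TZ98}, and \eqref{2.12}
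below is their Bochner formula evaluated on $Z$. We shorten the argument at
one point. A single integration by parts, \eqref{2.7}, replaces the local
comparison with harmonic oscillators and the gluing of local estimates.
\end{rem}

\subsection{Proof of Theorem \ref{t2.1}}\label{s2.2}

As the index does not depend on the metric, we take $g=\Omega(\cdot,J\cdot)$
on $W$. We then form $\wi W$, $\xi$ and $D_T$ as in Section \ref{s1.2}, with
$\Psi=\Phi$. By Theorem \ref{t1.2}, it suffices to show that for large $T$
the $L^2$-kernel of $D_T$ contains no nonzero invariant section.

For an endomorphism $A$ of a tangent space, let $|A|_1$ be the sum of its
singular values, and put $c[A]=\sum_jc(e_j)c(Ae_j)$. This does not depend on
the orthonormal basis $\{e_j\}$. Let $P$ be the endomorphism
$v\mapsto\nabla^{T\wi W}_v\xi$, where $\nabla^{T\wi W}$ is the Levi-Civita
connection. The Clifford relations give
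$$D_T^2=D^2+\ii\,T\,c[P]-2\ii\,T\,\nabla_\xi+T^2|\xi|^2 .$$
For $K\in\kg$, the operator $m(K)=\nabla_{K^{\wi W}}-L_K$ is a bundle
endomorphism of $S\otimes E$. On invariant sections,
$\nabla_\xi=f\sum_k\Phi_k\,m(V_k)$, and therefore
\begin{align}\label{2.3}
D_T^2=D^2+TR+T^2|\xi|^2,\qquad
R=\ii\,c[P]-2\ii\,f\sum_k\Phi_k\,m(V_k).
\end{align}
Let $\rho(x)$ be the smallest eigenvalue of $\frac12(R+R^*)$ at $x$. It is a
continuous function on $\wi W$.

\begin{lemma}\label{t2.3}
On $Z$ we have $\rho\geqslant4\pi\langle\Phi,\theta\rangle-|P|_1$.
\end{lemma}

We postpone the proof to Section \ref{s2.3}.

Let $s$ be an invariant smooth section with compact support, and let
$\|\cdot\|$ denote the $L^2$-norm. The curvature term in the Lichnerowicz
formula for $D^2$ is bounded on $\wi W$. By \eqref{2.3}, there is a constant
$C_0$, independent of $s$ and $T$, such that
\begin{align}\label{2.4}
\|D_Ts\|^2\geqslant\|\nabla s\|^2
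+\int_{\wi W}\big(T^2|\xi|^2+T\rho-C_0\big)|s|^2 .
\end{align}

We use $\|\nabla s\|^2$ to compensate for the term $-|P|_1$ in Lemma
\ref{t2.3}. Since $Z$ is compact, there is $\var>0$ with
$4\pi\langle\Phi,\theta\rangle>n\var$ on $Z$. Choose a smooth function
$\psi:\wi W\to[0,1]$, supported in $W$ and equal to $1$ near $Z$, and define
a smooth vector field by
\begin{align}\label{2.5}
Y=\psi\,\big(P^*P+\var^2\big)^{-1/2}P^*\xi .
\end{align}
If $\lambda_1,\dots,\lambda_n$ are the singular values of $P$, those of
$(P^*P+\var^2)^{-1/2}P^*$ are $\lambda_j(\lambda_j^2+\var^2)^{-1/2}<1$. Hence
$|Y|<|\xi|$ off $Z$. On $Z$ the field $\xi$ vanishes, so only its derivative
contributes to the derivative of $Y$. Thus, on $Z$,
\begin{align}\label{2.6}
\dive Y=\tr\Big[\big(P^*P+\var^2\big)^{-1/2}P^*P\Big]
=\sum_j\frac{\lambda_j^2}{\sqrt{\lambda_j^2+\var^2}}
\geqslant\sum_j\frac{\lambda_j^2}{\lambda_j+\var}
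\geqslant|P|_1-n\var .
\end{align}
The divergence theorem, applied to $|s|^2Y$, gives
\begin{align}\label{2.7}
T\int_{\wi W}(\dive Y)\,|s|^2
=-2T\re\int_{\wi W}\langle\nabla_Ys,s\rangle
\leqslant\|\nabla s\|^2+T^2\int_{\wi W}|Y|^2|s|^2 .
\end{align}
Put $p=|\xi|^2-|Y|^2\geqslant 0$ and $h=\rho+\dive Y$. Adding \eqref{2.4} and
\eqref{2.7}, we find
\begin{align}\label{2.8}
\|D_Ts\|^2\geqslant\int_{\wi W}\big(T(Tp+h)-C_0\big)|s|^2 .
\end{align}

By Lemma \ref{t2.3}, \eqref{2.6} and the choice of $\var$, we have $h>0$ on
$Z$. So $h\geqslant\delta$ on an open neighbourhood $U$ of $Z$, for some
$\delta>0$. Outside $U$ the function $p$ is positive. On the cylinder,
$p=f^2|\Phi^{\wi W}|^2$, with $|\Phi^{\wi W}|$ independent of $r$, and
$h=\rho=O(f)$ because $|df|=O(f)$. Hence there are $C_1,C_2>0$ such that
$p\geqslant C_1f^2\geqslant C_1f$ and $h\geqslant-C_2f$ on
$\wi W\setminus U$. It follows that $Tp+h\geqslant\delta$ on all of $\wi W$
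once $T\geqslant(C_2+\delta)/C_1$. Fix such a $T$ with
$T\delta\geqslant C_0+1$. Then \eqref{2.8} yields
\begin{align}\label{2.9}
\|D_Ts\|\geqslant\|s\|
\end{align}
for all invariant smooth sections $s$ with compact support.

Now let $s$ be an invariant $L^2$-section with $D_Ts=0$. It is smooth by
elliptic regularity. For $k\geqslant 1$, choose a compactly supported smooth
function $\psi_k:\wi W\to[0,1]$ that equals $1$ on $W\cup\{r\leqslant k\}$,
depends only on $r$ on the cylinder, and satisfies $|d\psi_k|\leqslant1/k$.
By \eqref{2.9},
$$\|\psi_ks\|\leqslant\|D_T(\psi_ks)\|=\|c(d\psi_k)s\|\leqslant\|s\|/k .$$
Letting $k\to\infty$ gives $s=0$, and Theorem \ref{t2.1} follows.
\hfill$\square$

\subsection{Proof of Lemma \ref{t2.3}}\label{s2.3}

Fix $z\in Z$ and put $\beta=\Phi(z)$. Near $z$ we have $f=1$, and the data
are those of $X$. The moment map equation says that
$d\Phi_k=g(JV_k^X,\cdot)$. Differentiating $\xi=\sum_k\Phi_kV_k^X$ at $z$, we
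get
\begin{align}\label{2.10}
P=A+B,\qquad Av=\nabla^{TX}_v\beta^X,\qquad
Bv=\sum_kg\big(JV_k^X,v\big)\,V_k^X .
\end{align}

Since $\beta^X(z)=0$, the one-parameter group $e^{u\beta}$ fixes $z$. The
generator of its action on $T_zX$ is $A$, which is therefore skew-symmetric
and commutes with $J$. The generator of its action on $(S\otimes E)_z$ is
$m(\beta)$. We claim that, at $z$,
\begin{align}\label{2.11}
m(\beta)=\frac14\,c[A]-\frac{\ii}{4}\tr[JA]
+2\pi\ii\,\langle\theta,\beta\rangle ,
\end{align}
where $\tr$ is the trace on the real vector space $T_zX$.

By \eqref{2.1}, the last term is the generator on $E_z$. For $S_z$, choose an
orthonormal basis $\{v_l,Jv_l\}$ of $T_zX$ such that $A=a_lJ$ on the plane
spanned by $v_l$ and $Jv_l$. Write $v_l=w_l+\ov w_l$ as in \eqref{1.1}, and
let $\nu_l=2\,w_l^*\wedge i_{\ov w_l}$. This is the projection onto the span
of the monomials that contain $w_l^*$. As $Aw_l=\ii\,a_lw_l$, the generator
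on $S_z$ is $\ii\sum_la_l\nu_l$. On the other hand, \eqref{1.1} gives
$c(v_l)c(Jv_l)=\ii\,(2\nu_l-1)$, so that
$$c[A]=2\ii\sum_la_l(2\nu_l-1),\qquad\tr[JA]=-2\sum_la_l .$$
This proves \eqref{2.11}.

Inserting \eqref{2.11} and $A=P-B$ into \eqref{2.3}, we obtain at $z$
\begin{align}\label{2.12}
R=4\pi\langle\Phi,\theta\rangle
+\frac12\Big(\ii\,c[P]-\tr[JP]\Big)
+\frac12\Big(\ii\,c[B]+\tr[JB]\Big).
\end{align}
If the basis $\{e_j\}$ diagonalizes $P^*P$, then $\sum_j|Pe_j|=|P|_1$. So
both $|\tr[JP]|$ and the operator norm of $c[P]$ are at most $|P|_1$, and the
second term of \eqref{2.12} has norm at most $|P|_1$. By \eqref{2.10},
$$c[B]=\sum_kc\big(JV_k^X\big)\,c\big(V_k^X\big),\qquad
\tr[JB]=\sum_k\big|V_k^X\big|^2 .$$
So the operator norm of $c[B]$ is at most $\tr[JB]$, and the self-adjoint
part of the third term of \eqref{2.12} is nonnegative. Hence
$\rho(z)\geqslant4\pi\langle\Phi,\theta\rangle-|P|_1$.
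\hfill$\square$

\section{Quantization for proper moment maps}\label{s3}

We return to the setting of the Introduction. Section \ref{s3.1} contains the
continuity argument, and Sections \ref{s3.2} and \ref{s3.3} derive the main
results from it.

\subsection{Rescaling the compact factor}\label{s3.1}

Put $X=M\times N$, $J=J^M\oplus J^N$ and $E=L\otimes F$. The map attached to
$E$ by \eqref{2.1} is $\theta=\mu+\eta$. These data stay fixed. For
$0\leqslant t\leqslant1$, set
$$\theta_t=\mu+t\eta,\qquad\Omega_t=\omega+t\omega^N .$$
Each $\theta_t$ is proper, since $\mu$ is proper and $N$ is compact. For
$t>0$, the form $\Omega_t$ is symplectic, $J$ is compatible with it, and
$d\langle\theta_t,K\rangle=i_{K^X}\Omega_t$. The set
$$\mK=\big\{(x,y)\in X:|\mu(x)|\leqslant|\eta(y)|\big\}$$
is compact, and by \eqref{0.8},
\begin{align}\label{3.1}
\langle\theta_t,\theta\rangle>0\quad\text{on }X\setminus\mK,
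\qquad 0\leqslant t\leqslant 1 .
\end{align}

\begin{defn}\label{t3.1}
A domain $W\subset X$ is \emph{adapted to} $t\in[0,1]$ if
$\mK\subset W^\circ$ and $\theta_t^X$ has no zero on $\partial W$. In that
case we put
$$q(W,t)=\Ind\big(\sigma^W_{E,\theta_t}\big)_0\in\Z .$$
\end{defn}

\begin{prop}\label{t3.2}
The integer $q(W,t)$ is the same for all $t\in[0,1]$ and all domains $W$
adapted to $t$.
\end{prop}

\begin{proof}
First fix $t>0$. As in \eqref{0.4},
$d|\theta_t|^2=2\,i_{\theta_t^X}\Omega_t$. By Sard's theorem, the proper
function $|\theta_t|^2$ has arbitrarily large regular values $b$, and for
large such $b$ the domain $\{|\theta_t|^2\leqslant b\}$ is adapted to $t$.
Hence every compact subset of $X$ lies in the interior of a domain adapted to
$t$.

Let $W$ and $W'$ be adapted to $t$, with $W\subset W'^\circ$. The domain
$W'\setminus W^\circ$ is disjoint from $\mK$. By \eqref{3.1}, Theorem
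\ref{t2.1} applies to it with $(\Omega,\Phi)=(\Omega_t,\theta_t)$, and
\eqref{1.3} gives $q(W,t)=q(W',t)$. Any two domains adapted to $t$ lie in the
interior of a third. So for $t>0$ the integer $q(W,t)$ does not depend on
$W$, and we denote it by $q(t)$.

Now let $t_0\in[0,1]$, the value $0$ being allowed, and let $W$ be adapted to
$t_0$. The vector field $\theta_t^X=\mu^X+t\eta^X$ depends continuously on
$t$, and $\partial W$ is compact. So $W$ is adapted to every $t$ in some
interval $I$ that contains $t_0$ and is open in $[0,1]$. By homotopy
invariance,
\begin{align}\label{3.2}
q(W,t_0)=q(W,t)=q(t)\qquad\text{for all }t\in I,\ t>0 .
\end{align}
Applied with $t_0>0$, this shows that $q$ is locally constant on $(0,1]$, and
hence constant. Then \eqref{3.2} gives $q(W,t_0)=q(1)$ for every
$t_0\in[0,1]$ and every $W$ adapted to $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t0.3}}\label{s3.2}

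Let $a>\max_N|\eta|^2$ be a regular value of $|\mu|^2$. Then $\mK$ lies in
the interior of $M_a\times N$. The $TM$-component of $\theta_0^X$ is $\mu^M$,
which has no zero on $\partial M_a\times N$. So $M_a\times N$ is adapted to
$0$, and by Lemma \ref{t1.1},
\begin{align}\label{3.3}
q(M_a\times N,0)=\Big(\Ind\big(\sigma^{M_a}_{L,\mu}\big)\otimes Q(F)\Big)_0 .
\end{align}

Next choose regular values $0<b<b'$ of $|\theta|^2$, with $b$ small enough
for Theorem \ref{t1.3} to apply and $b'$ large enough for $X_{b'}$ to be
adapted to $1$. On $X_{b'}\setminus X_b^\circ$ we have $|\theta|^2>0$, so
Theorem \ref{t2.1} applies there with $(\Omega,\Phi)=(\Omega_1,\theta)$. By
\eqref{1.3} and \eqref{1.7},
\begin{align}\label{3.4}
q(X_{b'},1)=\Ind\big(\sigma^{X_b}_{E,\theta}\big)_0
=Q\big((L\otimes F)_0\big).
\end{align}
The left-hand sides of \eqref{3.3} and \eqref{3.4} agree by Proposition
\ref{t3.2}. This proves \eqref{0.6}. \hfill$\square$

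\subsection{Proofs of Theorem \ref{t0.1} and Corollary \ref{t0.4}}\label{s3.3}

\begin{proof}[Proof of Theorem \ref{t0.1}]
Apply Theorem \ref{t0.3} with $(N,F)=(\ov{\mO}_\gamma,F^\gamma)$. Here
$|\eta|=|\gamma|$ on $N$, and $Q(F^\gamma)=(V^G_\gamma)^*$ by the
Borel--Weil--Bott theorem. For a regular value $a>|\gamma|^2$, the left-hand
side of \eqref{0.6} is thus $\Ind(\sigma^{M_a}_{L,\mu})_\gamma$. The
right-hand side is $Q(L_\gamma)$ by \eqref{0.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t0.4}]
The left-hand side of \eqref{0.6} involves
$\Ind(\sigma^{M_a}_{L,\mu})_\gamma$ only for the finitely many $\gamma$ such
that $(V_\gamma^G)^*$ occurs in $Q(F)$. Taking $a$ large gives the first
assertion. For the second, apply Theorem \ref{t0.1} and \eqref{0.3} to
$M\times N$, and then the first assertion to the compact factor
$N\times\ov{\mO}_\gamma$. For every $\gamma\in\Lambda_+^*$, this gives
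\begin{align*}
Q(L\otimes F)_\gamma&=Q\big((L\otimes F\otimes F^\gamma)_0\big)\\
&=\big(Q(L)\otimes Q(F)\otimes(V^G_\gamma)^*\big)_0
=\big(Q(L)\otimes Q(F)\big)_\gamma .\qedhere
\end{align*}
\end{proof}

\end{document}
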